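\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Leinert Sets and Complemented Ideals: An Elementary Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a locally compact group. Brannan, Forrest and Zwarich proved that a Leinert set in a discrete subgroup of $G$ is the hull of a complemented ideal in the Fourier algebra $A(G)$, and that this ideal need not be completely complemented. They deduced that an almost connected group is amenable if all of its complemented ideals are completely complemented. We give short, elementary proofs of these results. The projection comes from one orthonormal family, and completely bounded projections are ruled out by testing them on Hilbert's matrix. Neither multiplier theory nor operator amenability is needed for this.
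\end{abstract}

\section{Introduction}

Which closed ideals of a Fourier algebra are ranges of bounded projections? The question was first asked for abelian groups, where it concerns the group algebra of the dual group. Newman \cite{Newman} found that there is no projection of $L^1(\mathbb T)$ onto $H^1$, and Rudin \cite{Rudin} went on to list the complemented ideals of $L^1(\mathbb T)$. For every locally compact abelian group, Rosenthal \cite{Rosenthal} proved that the hull of a complemented ideal belongs to the closed coset ring. This condition is not sufficient even on the real line, a case settled by Alspach and Matheson \cite{AM}.

For a nonabelian group $G$, the operator space structure of $A(G)$ provides a second notion, in which the projection is required to be completely bounded. Rosenthal's condition remains necessary for such projections when $G$ is amenable \cite{FKLS}. Brannan, Forrest and Zwarich \cite{BFZ} used Leinert sets to show that the two notions differ as soon as $G$ has a discrete noncommutative free subgroup. The purpose of this paper is to give a simpler proof of their results, which are as follows.

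Suppose that $H$ is a discrete subgroup of a locally compact group $G$. For $E\subseteq H$, write $I_G(E)$ for the ideal of functions in $A(G)$ that vanish on $E$.
\begin{itemize}
\item[i)] If $E$ is a Leinert set, then $I_G(E)$ is complemented. (See Theorem \ref{main}.)
\item[ii)] If $E$ is a Leinert set, then $I_G(E)$ is invariantly weakly complemented. (See Proposition \ref{invariant}.)
\item[iii)] If $H$ is free and noncommutative, then for an explicit Leinert set $E$ the ideal $I_G(E)$ is not even weakly completely complemented. Hence an almost connected group whose complemented ideals are all completely complemented is amenable. (See Corollaries \ref{failure} and \ref{amenable}.)
\item[iv)] If $E$ is a strong Leinert set and a conjugation invariance hypothesis holds, as it does when $G\in[SIN]_H$, then $I_G(E)$ is completely complemented. (See Proposition \ref{cb}.)
\end{itemize}

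The projections in i), ii) and iv), and the set in iii), are those of \cite{BFZ}. It is the proofs that change. For i) we check the projection directly, without restriction algebras or extension operators, and we prove the one case of Herz's restriction theorem that is needed. For ii) a fixed point and Bessel's inequality replace a weak$^*$ limit of projections. For iv) a factorization replaces the row and column space estimates.

The largest saving is in iii). The argument in \cite{BFZ} combines Haagerup's multiplier estimate \cite{Haagerup}, the Bo\.zejko--Fendler theorem \cite{BF}, the unboundedness of triangular truncation, and a theorem of Forrest, Runde and Spronk \cite{FRS} that rests on the operator amenability of the $cb$-multiplier closure of $A(\mathbb F_2)$. We use instead a short induction on word length and a single matrix computation, carried out in $VN(G)$ itself. The computation is modelled on Haagerup's device for extracting a Herz--Schur multiplier from a completely bounded map \cite{Haagerup2}, but the multiplier never has to be formed. Apart from textbook facts, the only result we quote in proving i)--iv) is Rickert's theorem on free subgroups. As in \cite{BFZ}, it serves only for the conclusion about amenability.

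\section{Preliminaries}

This section fixes notation and terminology.

\subsection{The Fourier Algebra}

Let $\lambda$ be the left regular representation of $G$ on $L^2(G)$, and let $VN(G)$ be the von Neumann algebra it generates. Inner products are linear in the first variable. The Fourier algebra $A(G)$ consists of the functions $\lambda_{\xi,\eta}(x)=\langle\lambda(x)\xi|\eta\rangle$ with $\xi,\eta\in L^2(G)$. It is the predual of $VN(G)$ under the pairing $\langle T,\lambda_{\xi,\eta}\rangle=\langle T\xi|\eta\rangle$; see \cite{Eymard}. In particular,
\[
\|\lambda_{\xi,\eta}\|\le\|\xi\|_2\|\eta\|_2\qquad\text{and}\qquad\langle\lambda(x),u\rangle=u(x).
\]
The action of $A(G)$ on $VN(G)$ is given by $\langle u\cdot T,v\rangle=\langle T,uv\rangle$.

Throughout, $H$ is a discrete subgroup of $G$, with left regular representation $\lambda_H$ on $\ell^2(H)$. For a finitely supported function $f$ on $H$ we put $\lambda(f)=\sum_h f(h)\lambda(h)$, and we define $\lambda_H(f)$ likewise.

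\subsection{Complemented Ideals and Leinert Sets}

A linear map $P$ on $VN(G)$ is completely bounded if its entrywise extensions $P^{(n)}$ to $M_n(VN(G))$ satisfy $\|P\|_{cb}=\sup_n\|P^{(n)}\|<\infty$. A map on $A(G)$ is completely bounded precisely when its adjoint is.

\begin{definition}
A closed ideal $I\subseteq A(G)$ is \emph{(completely) complemented} if it is the range of a (completely) bounded projection on $A(G)$. It is \emph{weakly (completely) complemented} if $I^\perp$ is the range of a (completely) bounded projection $P$ on $VN(G)$. It is \emph{invariantly weakly complemented} if some bounded such $P$ satisfies $P(u\cdot T)=u\cdot PT$ for all $u\in A(G)$ and $T\in VN(G)$.
\end{definition}

If $R$ is a projection onto $I$, then $\mathrm{id}-R^*$ is a projection onto $I^\perp$. Thus each kind of complementation implies its weak counterpart. By the bipolar theorem, $I_G(E)^\perp$ is the weak$^*$ closed span of $\lambda(E)$.

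\begin{definition}
A set $E\subseteq H$ is a \emph{Leinert set} if $A(H)|_E=\ell^2(E)$. It is a \emph{strong Leinert set} if every bounded function supported in $E$ belongs to $M_{cb}A(H)$, that is, acts by multiplication as a completely bounded map on $A(H)$.
\end{definition}

The inclusion $\ell^2(H)\subseteq A(H)$ always holds. So, by the closed graph theorem and duality, $E$ is a Leinert set exactly when there is a constant $C$ such that
\begin{equation}\label{leinert}
\|\lambda_H(f)\|\le C\|f\|_2\qquad\text{for all finitely supported $f:E\to\mathbb C$}.
\end{equation}

\section{Discrete Subgroups, Leinert Sets and Complemented Ideals}

We first relate $\lambda$ to $\lambda_H$, and then examine the basic example. The main theorem and its corollaries follow. The last two subsections, which treat ii) and iv), are not needed for i) or iii).

\subsection{Discrete Subgroups}

The second assertion below is the case of a discrete subgroup in Herz's restriction theorem \cite{Herz}.

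\begin{lemma}\label{transfer}
There is a vector $\xi\in L^2(G)$ for which $\{\lambda(h)\xi\}_{h\in H}$ is orthonormal. Moreover, $\lambda(h)\mapsto\lambda_H(h)$ extends to a normal $*$-isomorphism $\rho$ of $\lambda(H)''$ onto $VN(H)$. In particular, $\|\lambda(f)\|=\|\lambda_H(f)\|$ for every finitely supported $f$ on $H$.
\end{lemma}

\begin{proof}
Choose an open neighbourhood $U$ of $e$ with $UU^{-1}\cap H=\{e\}$. If a unit vector $\xi$ vanishes off some translate $Ux$, then the vectors $\lambda(h)\xi$ live on the disjoint sets $hUx$, and so they are orthonormal. Their closed span is a copy of $\ell^2(H)$ on which $\lambda(h)$ acts as $\lambda_H(h)$. Restriction to this copy is a normal $*$-homomorphism $\rho$ of $\lambda(H)''$ onto $VN(H)$. It does not depend on $\xi$ or $x$, since its values on the generators do not. Therefore an operator in $\ker\rho$ annihilates every such $\xi$. These vectors span a dense subspace of $L^2(G)$, because finitely many sets $Ux$ cover any compact set. Hence $\rho$ is injective, and so isometric.
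\end{proof}

\subsection{A Leinert Set in the Free Group}

Haagerup \cite{Haagerup} proved the next inequality with the constant $n+1$. The cruder constant suffices here, and it comes from iterating the splitting that Haagerup and Pisier \cite{HP} applied to words of length one.

\begin{lemma}\label{words}
Let $H$ be a free group. If $f$ is finitely supported on the reduced words of length $n$, then $\|\lambda_H(f)\|\le 2^n\|f\|_2$.
\end{lemma}

\begin{proof}
We use induction, the case $n=0$ being trivial. For each letter $a$ (a generator or its inverse), let $f_a$ be the part of $f$ carried by the words beginning with $a$, and put $T_a=\lambda_H(f_a)$. Factoring out $\lambda_H(a)$ and applying the inductive hypothesis, we get $\|T_a\|\le2^{n-1}\|f_a\|_2$.

Let $p_a$ be the projection of $\ell^2(H)$ onto the span of the words with first letter $a$. Let $q_a$ be the projection onto the span of the words with $n$th letter $a^{-1}$. If $s$ has length $n$ and begins with $a$, then $sw$ also begins with $a$ unless all of $s$ cancels, and in that case the $n$th letter of $w$ is $a^{-1}$. Thus
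\[
\lambda_H(f)=\sum_a T_aq_a+\sum_a p_aT_a(1-q_a).
\]
The $q_a$ are mutually orthogonal, and so are the $p_a$. Each of the two sums therefore has norm at most $(\sum_a\|T_a\|^2)^{1/2}\le2^{n-1}\|f\|_2$.
\end{proof}

\begin{proposition}\label{triangle}
Suppose that the discrete subgroup $H$ of $G$ is freely generated by $x_1,x_2,\dots$, and let $E=\{x_ix_j^{-1}: i\le j\}$. Then $E$ is a Leinert set, and $I_G(E)$ is not weakly completely complemented.
\end{proposition}

\begin{proof}
The set $E$ consists of $e$ and words of length two, so Lemma \ref{words} gives \eqref{leinert} with $C=5$.

Let $P$ be a projection of $VN(G)$ onto $I_G(E)^\perp$. Take $\xi$ from Lemma \ref{transfer} and put $\xi_i=\lambda(x_i)\xi$. On $H$, the function $\lambda_{\xi_j,\xi_i}$ is the indicator of the point $x_ix_j^{-1}$. If $i>j$, this function lies in $I_G(E)$, and so it annihilates the range of $P$. If $i\le j$, then $P$ fixes $\lambda(x_ix_j^{-1})$. Hence
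\begin{equation}\label{entries}
\big\langle P(\lambda(x_ix_j^{-1}))\xi_j\,\big|\,\xi_i\big\rangle=
\begin{cases}1&\text{if } i\le j,\\ 0&\text{if } i>j.\end{cases}
\end{equation}

Let $a$ be the $n\times n$ Hilbert matrix, with $a_{ij}=1/(j-i)$ for $i\ne j$ and $a_{ii}=0$. Up to a scalar of modulus one, $a$ is a finite section of multiplication by $\pi-t$ on $L^2(0,2\pi)$ in the trigonometric basis, so $\|a\|\le\pi$. The matrix $X=[a_{ij}\lambda(x_ix_j^{-1})]$ is the conjugate of $a\otimes1$ by the unitary $\mathrm{diag}(\lambda(x_1),\dots,\lambda(x_n))$, so $\|X\|\le\pi$ as well. With $\zeta=(\xi_1,\dots,\xi_n)$, equation \eqref{entries} gives
\[
\pi n\|P^{(n)}\|\ \ge\ \big\langle P^{(n)}(X)\zeta\,\big|\,\zeta\big\rangle
=\sum_{1\le i<j\le n}\frac1{j-i}=\sum_{k=1}^n\frac{n-k}{k}\ \ge\ n(\log n-1).
\]
Since $n$ is arbitrary, $P$ is not completely bounded.
\end{proof}

\noindent\textbf{Remarks:}
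\begin{itemize}
\item[1)] Hilbert's matrix is the classical witness for the growth of triangular truncation; see \cite{KP}.
\item[2)] In the arXiv version of \cite{BFZ}, the Leinert property of $E$ is derived from Leinert's combinatorial condition. That condition fails for $E$, because
\[
(x_1x_3^{-1})(x_2x_3^{-1})^{-1}(x_2x_4^{-1})(x_1x_4^{-1})^{-1}=e.
\]
Lemma \ref{words} supplies this step, so the conclusions there are unaffected.
\end{itemize}

\subsection{Complemented Ideals Vanishing on Leinert Sets}

We come to the main theorem.

\begin{theorem}\label{main}
For every locally compact group $G$, every discrete subgroup $H$ of $G$ and every Leinert set $E\subseteq H$, the ideal $I_G(E)$ is complemented in $A(G)$.
\end{theorem}

\begin{proof}
Let $u\in A(G)$. By Lemma \ref{transfer} and \eqref{leinert}, every finitely supported $f$ on $E$ satisfies $|\sum_h f(h)u(h)|=|\langle\lambda(f),u\rangle|\le C\|f\|_2\|u\|$. Thus $\|u|_E\|_2\le C\|u\|$. With $\xi$ as in Lemma \ref{transfer}, we may therefore define
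\[
(Qu)(x)=\Big\langle\lambda(x)\xi\,\Big|\,\sum_{h\in E}\overline{u(h)}\,\lambda(h)\xi\Big\rangle\qquad(x\in G).
\]
Then $Q$ is a linear map on $A(G)$ of norm at most $C$. Orthonormality shows that $Qu=u$ on $E$, and clearly $Qu=0$ when $u\in I_G(E)$. So $\mathrm{id}-Q$ is a bounded projection onto $I_G(E)$.
\end{proof}

\begin{corollary}\label{failure}
If $G$ has a discrete noncommutative free subgroup, then $A(G)$ has a complemented ideal that is neither completely complemented nor weakly completely complemented. This applies in particular to $G=\mathbb F_N$ for $2\le N\le\infty$.
\end{corollary}

\begin{proof}
If $s$ and $t$ are two of the free generators, then the elements $x_i=t^ist^{-i}$, $i\ge1$, freely generate a discrete subgroup. Apply Proposition \ref{triangle} and Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{amenable}
Suppose that each complemented ideal of $A(G)$ is completely complemented, or just weakly completely complemented. Then some open subgroup of $G$ is amenable, and $G$ itself is amenable if it is almost connected.
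\end{corollary}

\begin{proof}
Rickert's theorem states that a nonamenable, almost connected locally compact group contains $\mathbb F_2$ as a discrete subgroup; see \cite{Rickert} or \cite[Theorem 3.8]{Paterson}. By Corollary \ref{failure}, every almost connected closed subgroup of $G$ is therefore amenable. An open such subgroup is obtained by pulling back a compact open subgroup of the quotient of $G$ by its identity component.
\end{proof}

\subsection{Leinert Sets and Invariant Projections}

The adjoint of $Q$ is built from a vector state. To obtain a module map, we replace this state by an invariant mean in the sense of Renaud \cite{Renaud}.

\begin{proposition}\label{invariant}
Under the hypotheses of Theorem \ref{main}, the ideal $I_G(E)$ is invariantly weakly complemented.
\end{proposition}

\begin{proof}
Let $\omega$ be any state on $VN(G)$ with $\omega(\lambda(h))=0$ for $h\in H\setminus\{e\}$. The operators $\lambda(h)$, $h\in H$, are orthonormal for the form $(T,S)\mapsto\omega(S^*T)$, so Bessel's inequality gives $\sum_{h\in E}|\omega(\lambda(h)^*T)|^2\le\|T\|^2$. By \eqref{leinert} and Lemma \ref{transfer}, the series
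\[
P_\omega T=\sum_{h\in E}\omega(\lambda(h)^*T)\,\lambda(h)
\]
converges in norm and defines a bounded projection onto the norm closed span of $\lambda(E)$. For the vector state of $\xi$ we have $P_\omega=Q^*$, so this span is $(\ker Q)^\perp=I_G(E)^\perp$.

Now let $u$ range over the positive definite functions in $A(G)$ with $u(e)=1$, that is, over the normal states. These functions span $A(G)$ and are closed under products, so the maps $T\mapsto u\cdot T$ are positive, unital and commuting. The Markov--Kakutani theorem, applied to their adjoints on the state space, yields a state $m$ with
\[
m(u\cdot T)=u(e)m(T)\qquad(u\in A(G),\ T\in VN(G)).
\]
Taking $T=\lambda(x)$ shows that $m(\lambda(x))=0$ for $x\neq e$, so $P_m$ is defined. If $u_h(x)=u(hx)$, then $\lambda(h)^*(u\cdot T)=u_h\cdot(\lambda(h)^*T)$, as one checks on $T=\lambda(x)$ and extends by weak$^*$ continuity. Hence $m(\lambda(h)^*(u\cdot T))=u(h)m(\lambda(h)^*T)$, which says that $P_m(u\cdot T)=u\cdot P_mT$.
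\end{proof}

\subsection{Strong Leinert Sets and Completely Bounded Projections}

Of the strong Leinert property, we need only that the indicator $1_E$ is a $cb$-multiplier.

\begin{proposition}\label{cb}
Let $E\subseteq H$ satisfy $1_E\in M_{cb}A(H)$; for example, let $E$ be a strong Leinert set. Suppose that there is $\xi\in L^2(G)$ such that $\{\lambda(h)\xi\}_{h\in E}$ is orthonormal and $u=\lambda_{\xi,\xi}$ is compactly supported, with $u(h^{-1}xh)=u(x)$ for all $h\in E$ and $x\in G$. Then $I_G(E)$ is completely complemented. Such a $\xi$ exists whenever $G\in[SIN]_H$, that is, whenever $e$ has a base of compact neighbourhoods invariant under conjugation by $H$.
\end{proposition}

\begin{proof}
Since $cb$-multipliers restrict to subgroups, we may assume that $E$ generates $H$. Then $u$ is invariant under conjugation by $H$. For $x\in G$, the function $c_x(s)=u(s^{-1}x)$ is finitely supported on $H$, and
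\[
\langle\lambda(x)\lambda(k)\xi|\lambda(h)\xi\rangle=u(h^{-1}xk)=c_x(hk^{-1})=\langle\lambda_H(c_x)\delta_k|\delta_h\rangle\qquad(h,k\in H).
\]
The case $x=e$ shows that $V\delta_h=\lambda(h)\xi$ defines a bounded operator $V:\ell^2(H)\to L^2(G)$. The general case shows that $V^*\lambda(x)V=\lambda_H(c_x)$, and so $V^*TV\in VN(H)$ for all $T\in VN(G)$.

Let $M$ be the adjoint of multiplication by $1_E$ on $A(H)$, and let $\rho$ be as in Lemma \ref{transfer}. The map $PT=\rho^{-1}(M(V^*TV))$ is weak$^*$ continuous and completely bounded, and
\[
P\lambda(x)=\sum_{h\in E}u(h^{-1}x)\lambda(h)\qquad(x\in G).
\]
This finite sum lies in the span of $\lambda(E)$, and it equals $\lambda(x)$ when $x\in E$. So $P$ is a projection onto $I_G(E)^\perp$. If $P_*$ is its preadjoint, then $\mathrm{id}-P_*$ is a completely bounded projection onto $I_G(E)$.

When $G\in[SIN]_H$, choose an invariant compact neighbourhood $W$ of $e$ with $WW^{-1}\cap H=\{e\}$, and let $\xi=|W|^{-1/2}1_W$. Then $u(x)=|xW\cap W|/|W|$, and the hypotheses hold.
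\end{proof}

\noindent\textbf{Remark:} The condition on $1_E$ is necessary. Let $E$ be any subset of any discrete subgroup $H$, and let $P$ be a completely bounded projection onto $I_G(E)^\perp$. For arbitrary $x_1,\dots,x_n\in H$, the left side of \eqref{entries} equals $1_E(x_ix_j^{-1})$. Thus, for any scalar matrix $a$, the compression of $P^{(n)}([a_{ij}\lambda(x_ix_j^{-1})])$ to $\bigoplus_i\mathbb C\xi_i$ is $[1_E(x_ix_j^{-1})a_{ij}]$. So $(s,t)\mapsto1_E(st^{-1})$ is a bounded Schur multiplier, which by \cite{BF} means that $1_E\in M_{cb}A(H)$. For discrete $G=H$, compare \cite[Theorem 3.4]{FRS}, where this conclusion is reached under an operator amenability hypothesis.

\end{document}
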